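# The extremal graphs for the 3/8-bound on independent domination in cubic graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The independent domination number $i(G)$ is the smallest size of a maximal independent set of a graph $G$. Brešar, Dravec and Henning recently proved that $i(G)\le\frac38n$ for every connected cubic graph $G$ of order $n$ other than $K_{3,3}$ and $C_5\,\Box\,K_2$. We determine all graphs that attain this bound. Apart from one graph of order $24$, they are exactly the graphs obtained from a disjoint union of cycles by attaching pieces of three kinds in explicitly listed positions. Every other graph covered by the bound satisfies $i(G)\le(3n-2)/8$. As consequences we find the $3$-connected and the $K_{2,3}$-free extremal graphs; the latter include a new infinite family.

## 1. Introduction

An *ID-set* of a graph $G$ is a set of vertices that is both independent and dominating. The least size of an ID-set is the *independent domination number* $i(G)$, and an ID-set of this size is an *$i$-set*. We refer to [6] for a survey.

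Graphs are finite and simple. We write $n(G)$ and $m(G)$ for the order and size of $G$, and $n_j(G)$ for the number of vertices of degree $j$. For a vertex set $X$, we denote its open and closed neighborhoods by $N(X)$ and $N[X]$, and the number of edges inside it by $e(X)$. A graph is *subcubic* if all degrees are at most $3$, and is a *$\{1,3\}$-graph* if all degrees are $1$ or $3$. A *leaf* is a vertex of degree $1$, and its neighbor is a *support*. A *corona* is a cycle with one leaf added at each vertex.

We call a copy of $K_{2,3}$ a *unit*. Its part of size two consists of the *centers*, and its part of size three consists of the *ports*. A vertex outside a unit that is adjacent to a port is an *outer neighbor* of the unit.

The *prism* $C_5\,\Box\,K_2$ consists of cycles $p_0\ldots p_4$ and $q_0\ldots q_4$ and the *spokes* $p_jq_j$. We let $P$ be the prism minus the spoke $p_0q_0$.

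## 2. Motivation and known results

Reed [8] proved that the domination number of a cubic graph of order $n$ is at most $\frac38n$. For independent domination, Lam, Shiu and Sun [7] obtained the bound $\frac25n$ for connected cubic graphs other than $K_{3,3}$. Goddard and Henning [6] conjectured that Reed's constant is correct once the prism is also excluded. Dorbec, Henning, Montassier and Southey [5] confirmed this for $K_{2,3}$-free graphs, and the general case was settled in [2].

**Theorem 1** ([2]). *If $G$ is a connected cubic graph of order $n$ other than $K_{3,3}$ and the prism, then $i(G)\le\frac38n$.*

Which graphs attain equality has remained open. Goddard and Henning [6] gave two infinite families, $\mathcal G_{\rm cubic}$ and $\mathcal H_{\rm cubic}$. They suggested that there might be no others, and checked this by computer for $n\le20$. Further examples were then constructed by Akbari et al. [1] and in [2]. While studying the ratio of $i(G)$ to the domination number, Brinkmann and Van Overberghe [3] found by computer a $3$-connected cubic graph with $n=24$ and $i=9$.

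Graphs without $4$-cycles stay well below the bound, by a theorem of Cho, Choi, Kwon and Park.

**Theorem 2** ([4]). *If $G$ is a cubic graph of order $n$ without $4$-cycles, then $i(G)\le\frac5{14}n$.*

## 3. Main result

Let $R$ be a $2$-regular graph. An *assembly* on $R$ is obtained by adding disjoint *pieces* and joining them to $R$ by a matching that covers $V(R)$. There are four kinds of piece.

- An **L-piece** is a single vertex, joined to one vertex of $R$.
- A **K-piece** is a unit. Its ports are joined to three vertices of $R$, which form its *base*.
- A **T-piece** is a $4$-cycle $aba'b'$. The vertices $a,a'$ are joined to two vertices of $R$, and $b,b'$ to two others. These two pairs are its *bases*.
- A **P-piece** consists of $P$, a $4$-cycle $aba'b'$, and the edges $bp_0$ and $b'q_0$. The vertices $a,a'$ are joined to two vertices of $R$, which form its *base*.

A pair or triple of vertices of $R$ is *admissible* if one of the following holds.

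1. It contains both ends of an edge of a $4$-cycle of $R$.
2. It consists of three consecutive vertices of a cycle of $R$.
3. It is $\{c_1,c_2,c_5\}$ for a $7$-cycle $c_1\ldots c_7$ of $R$.

Let $\mathcal F$ be the family of connected assemblies in which every base is admissible. Let $\mathcal E$ consist of the cubic members of $\mathcal F$, that is, those without L-pieces.

Finally, let $G_{24}$ be the assembly on a $9$-cycle $c_0\ldots c_8$ with three K-pieces whose bases are $\{c_j,c_{j+3},c_{j+6}\}$ for $j=0,1,2$. This is the graph found in [3].

**Theorem 3.** *Let $G$ be a connected cubic graph of order $n$. Then $i(G)=\frac38n$ if and only if $G\in\mathcal E$ or $G=G_{24}$. If $G$ is none of these graphs, and is neither $K_{3,3}$ nor the prism, then $i(G)\le(3n-2)/8$.*

The family $\mathcal G_{\rm cubic}$ consists of the members of $\mathcal E$ having only T-pieces. In $\mathcal H_{\rm cubic}$, the graph $R$ is a single cycle and all bases are of type 2. The cubic examples constructed in [1, 2] use K-pieces with bases of types 1 and 2. We have not found P-pieces or bases of type 3 in the literature. The smallest graph with a P-piece has order at most $32$: take $R=C_4$ and attach two P-pieces.

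**Corollary 1.** *Let $G$ be a connected cubic graph of order $n$ with $i(G)=\frac38n$.*

(a) *If $G$ is $K_{2,3}$-free, then $G\in\mathcal G_{\rm cubic}$, or $G$ is an open chain of $4$-cycles of $R$, linked by T-pieces, with a P-piece at each end.*

(b) *If $G$ is $3$-connected, then $G\in\mathcal G_{\rm cubic}$, or $G=G_{24}$, or $G$ is a triangle with one K-piece.*

**Proof.** (a) There is no K-piece, so $R$ consists of $4$-cycles, each split into two bases. The T-pieces link these cycles into a closed or an open chain.

(b) Let $G\in\mathcal E$. A P-piece is cut off by two edges. So is a K-piece together with a base of type 2, unless that base is a triangle, in which case $n=8$. We may therefore assume that neither occurs.

Each triple of type 1 then consists of an edge of a $4$-cycle and a *spare* vertex on another cycle of $R$. The $4$-cycles containing edges of bases are linked by T-pieces into chains, and a closed chain gives $G\in\mathcal G_{\rm cubic}$. Each end of an open chain carries either a K-piece or two spare vertices. It cannot carry K-pieces at both ends, since that gives a $2$-edge cut.

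Hence there are at least twice as many spare vertices as triples of type 1. These two numbers are equal, so both are zero. Unless $G\in\mathcal G_{\rm cubic}$, the graph $R$ would then consist of $7$-cycles partitioned into triples, which is impossible. ∎

## 4. Overview of the proof of Theorem 3

Define the *slack* of a subcubic graph $H$ by
$$s(H)=3n(H)-m(H)-4i(H).$$
For a cubic graph, $2s=3n-8i$. In particular $s(K_{3,3})=-3$, and the prism has slack $-1$. Theorem 3 therefore follows from Theorem 1 and our key result.

**Theorem 4.** *A connected $\{1,3\}$-graph $G$ satisfies $s(G)=0$ if and only if $G\in\mathcal F$ or $G=G_{24}$.*

Allowing leaves lets us replace K-, T- and P-pieces by leaves and use induction. This reduces the problem to graphs containing none of these pieces, where the coronas and $G_{24}$ turn out to be the only graphs of slack zero.

We use two external results: Theorem 2, and the weighted inequality from the preprint [2] stated as Theorem 5 below, which we do not reprove. No computation is needed.

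## 5. Special families of graphs and subgraphs

### 5.1 Deleting a closed neighborhood

The *gain* of an independent set $I$ in a subcubic graph $H$ is
$$g(I)=\sum_{v\in N(I)}(3-\deg v)+e(N(I))-|I|.$$
The next lemma is the standard reduction for such problems; compare [2, 4, 5].

**Lemma 1.** *We have $s(H)\ge g(I)+s(H-N[I])$, with equality if and only if $i(H)=|I|+i(H-N[I])$.*

**Proof.** Deleting $N[I]$ lowers $3n-m$ by $g(I)+4|I|$. Also, $I$ extends every ID-set of $H-N[I]$ to an ID-set of $H$. ∎

### 5.2 Bad graphs and closed chains

A *bad graph* is obtained from a single vertex, its *root*, by repeating the following step $k\ge0$ times: add a new unit and join one of its ports to an old vertex of degree at most $2$. Such a graph has $3n-2m=k+3$, and only its root can have degree less than $2$. For $k=1$ we call it $B_1$. Let $\beta(H)$ be the number of bad components of $H$. Unlike [2], we count isolated vertices as bad.

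A *troublesome configuration* [2] consists of a bad graph $B$ whose root $v_1$ has degree $1$ in $B$, together with one more vertex $v_2$. The vertex $v_2$ is adjacent to $v_1$, to a vertex of degree $2$ in $B$, and to a vertex outside the configuration. No vertex other than $v_1,v_2$ has further neighbors. Let ${\rm tc}(H)$ be the number of vertex-disjoint troublesome configurations in $H$.

**Theorem 5** ([2, Theorem 6]). *Let $H$ be a subcubic graph in which no component is $K_{3,3}$ or the prism, and let $b(H)=\beta(H)-n_0(H)$. Then*
$$8i(H)\le 8n_0(H)+5n_1(H)+4n_2(H)+3n_3(H)+2b(H)+2{\rm tc}(H).$$

Two disjoint units are *adjacent* if an edge joins them. A *closed chain* consists of disjoint units $U_1,\dots,U_k$ with $k\ge1$, consecutive ones being adjacent, and two further adjacent vertices $r,r'$ that are outer neighbors of $U_1$ and $U_k$, respectively.

**Lemma 2.** *Let $H$ be as in Theorem 5.*

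(a) *If $H$ has no closed chain, then $s(H)\ge-\beta(H)$.*

(b) *If $H$ is a $\{1,3\}$-graph, then $s(H)\ge0$.*

**Proof.** Theorem 5 says that $s(H)\ge-\beta(H)-{\rm tc}(H)$. A troublesome configuration contains a closed chain. It also contains a vertex of degree $2$ in $H$, as does every bad component other than $K_1$. ∎

### 5.3 Assemblies

**Lemma 3.** *A pair or triple $X\subseteq V(R)$ is admissible if and only if it meets every maximal independent set of $R$.*

**Proof.** The set $X$ misses some maximal independent set exactly when it is dominated by an independent set disjoint from it. This is clearly impossible for types 1 and 2. For type 3, dominating $c_1,c_2$ forces $c_7,c_3$, and then $c_5$ cannot be dominated.

Now let $X$ be inadmissible. If $X$ is independent, orient the cycles of $R$ and take the successors of the vertices of $X$. Otherwise $X$ contains an edge $c_1c_2$, which lies on no $4$-cycle. The other neighbors of $c_1$ and $c_2$ form an independent set $J$, disjoint from $X$. If $X$ has a third vertex $t$ not dominated by $J$, add to $J$ a neighbor of $t$ that has no neighbor in $J$. Such a neighbor exists unless $X$ is of type 3. ∎

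Let $D$ be the graph consisting of a $4$-cycle $c_1c_2d_2d_1$ and leaves $\ell_1,\ell_2$ at $c_1,c_2$. Then $i(D)=3$ and $i(P-\{p_0,q_0\})=3$.

Also $i(P)=4$, and $\{p_0,q_0,p_2,q_3\}$ is an $i$-set of $P$. Indeed, an ID-set of $P$ is either an ID-set of the prism, or contains $p_0$, $q_0$ and two vertices of the $4$-cycle $p_2p_3q_3q_2$.

The *region* of a piece consists of the piece and its neighbors in $R$. We give the regions of L-, K-, T- and P-pieces the *quotas* $1,3,3,6$, respectively. The regions partition the vertex set, and the quotas sum to $(3n-m)/4$.

**Lemma 4.** *Let $G$ be an assembly on $R$.*

(a) *If a maximal independent set of $R$ contains no base and is disjoint from some base, then $s(G)>0$.*

(b) *If every base contains an edge of $R$, then $s(G)=0$ if and only if every base is admissible.*

(c) *$s(G_{24})=0$.*

**Proof.** Let $J$ be a maximal independent set of $R$ containing no base. Extend $J$ to an ID-set of $G$ as follows.

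- Take each L-piece whose neighbor is not in $J$.
- In a K-piece, take the two centers if $J$ misses the base. Otherwise take the ports with no neighbor in $J$.
- In a T-piece, take one vertex if $J$ meets a base, and two opposite vertices otherwise.
- In a P-piece, if $J$ meets the base, take the undominated vertex of $\{a,a'\}$ and an $i$-set of $P$. Otherwise take $b,b'$ and an $i$-set of $P-\{p_0,q_0\}$.

No region exceeds its quota, and a region with a base missed by $J$ stays below it. This proves (a). With Lemma 3, it also shows in (b) that $s(G)\ge0$, with strict inequality if some base is inadmissible.

Now suppose that every base is admissible, and let $S$ be an ID-set of $G$. By Lemma 3, a base disjoint from $S$ is not dominated by $S\cap V(R)$. We show that every region meets its quota. This is clear for L-pieces.

*K-pieces.* If no center is in $S$, then each port or its neighbor in $R$ lies in $S$. Otherwise both centers and no ports are in $S$, so $S$ meets the base.

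*T-pieces.* If $S$ misses the base joined to $a,a'$, then one of $a,a'$ is in $S$, and hence both are. The same holds for $b,b'$. If $S$ meets both bases, it still needs a vertex of the piece. In every case the region contains three vertices of $S$.

*P-pieces.* If $b,b'\notin S$, then $S$ has at least four vertices in $P$ and two among $a,a'$ and the base. Otherwise, say $b\in S$. Then $a,a'\notin S$, so $S$ meets the base. If $b'\in S$, then three more vertices are needed in $P-\{p_0,q_0\}$. If $b'\notin S$, then $q_0\in S$, and three more are needed in $P-p_0-N[q_0]\cong D$. This proves (b).

In $G_{24}$ the nine ports form an ID-set. Suppose an ID-set $S$ has fewer than three vertices in some region. These are the two centers, and the base is dominated from the $9$-cycle. Independence then forces $S$ to contain a whole other base, and hence five vertices of its region. The third region contains at least two, so $|S|\ge9$. ∎

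### 5.4 Graphs with separated 4-cycles

A subcubic graph has *separated $4$-cycles* if each of its $4$-cycles $C$ satisfies three conditions:

- $C$ is induced;
- no vertex outside $C$ has two neighbors on $C$;
- no two vertices outside $C$ with neighbors on $C$ are adjacent.

Such a graph $H$ has no unit, and its $4$-cycles are pairwise disjoint. By Lemma 2, $s(H)\ge-n_0(H)$. The property passes to induced subgraphs.

Let $E$ consist of two $4$-cycles $p_jc_jq_jd_j$ ($j=1,2$), the edge $p_1p_2$, a vertex $y$ adjacent to $q_1$ and $q_2$, and a leaf $\ell_j$ at each $c_j$. Let $\mathcal L$ consist of $C_4$, $D$, $E$ and the coronas. A *terminal* is a vertex of degree at most $2$. For a vertex $h$ of a graph $F$, an *$h$-set* is an ID-set of $F-h$ of size $i(F)-1$.

**Lemma 5.** *Let $F\in\mathcal L$, with $s(F)=0$, be an induced subgraph of a graph with separated $4$-cycles. Let $h$ be a terminal of $F$.*

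(a) *Some $i$-set of $F$ contains $h$, and $F$ has an $h$-set.*

(b) *Let $Y$ be a set of vertices outside $F$, each with at least two neighbors in $F$, and at most one of them adjacent to $h$. Then some $h$-set contains a neighbor of every vertex of $Y$.*

(c) *Let $h'\ne h$ be a terminal not adjacent to $h$. Then some $h$-set contains $h'$ or some $h'$-set contains $h$, unless $F=D$ and $\{h,h'\}$ is $\{\ell_1,d_2\}$ or $\{\ell_2,d_1\}$.*

**Proof.** Since $s(F)=0$, the values of $i$ for $C_4$, $D$, $E$ and the corona of $C_k$ are $2,3,5,k$. Up to symmetry we have the following $h$-sets.

| $F$ | $h$ | $h$-sets |
|---|---|---|
| $C_4$ | any vertex | the opposite vertex |
| $D$ | $\ell_1$ | $\{d_1,\ell_2\}$ |
| $D$ | $d_1$ | $\{c_2,\ell_1\}$ |
| $E$ | $y$ | $\{\ell_1,d_1,\ell_2,d_2\}$ |
| $E$ | $\ell_1$ | $\{p_1,y,\ell_2,d_2\}$ |
| $E$ | $d_1$ | $\{c_1,y,\ell_2,d_2\}$ and $\{\ell_1,p_2,y,\ell_2\}$ |
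| corona, with leaf $\ell_j$ at $c_j$ | $\ell_j$ | $c_t$ and all leaves except $\ell_j,\ell_t$, for $t=j\pm1$ |

The terminals of $E$ form an $i$-set, as do the terminals of a corona, and $\{\ell_1,\ell_2,d_j\}$ is an $i$-set of $D$. Parts (a) and (c) follow.

For (b) we use that the $4$-cycles are separated. If $F=C_4$, then $Y$ is empty. If $F=D$, every vertex of $Y$ is adjacent to both leaves. If $F=E$, no vertex of $Y$ is adjacent to both $\ell_j$ and $d_j$, so the first listed set works. If $F$ is a corona, only the vertex of $Y$ adjacent to $h$ can be missed, and one of the two choices of $t$ works for it. ∎

**Proposition 1.** *Let $H$ be a connected, non-cubic graph with separated $4$-cycles. If $s(H)=0$, then $H\in\mathcal L$.*

**Proof.** Let $H$ be a smallest counterexample; it has at least three vertices. For a vertex $v$, write $g(v)=g(\{v\})$. Let ${\rm iso}(v)$ count the isolated vertices of $H-N[v]$, and let $H_v$ be the rest of $H-N[v]$. By Lemma 1 and minimality:

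> (1) $g(v)\le{\rm iso}(v)$. If equality holds, then every component of $H_v$ has slack $0$ and lies in $\mathcal L$, and $i(H)=1+{\rm iso}(v)+i(H_v)$.

When equality holds, Lemma 5 also gives the following.

> (2) If $h$ is a terminal of $H_v$ and $z\in N(v)$ has two neighbors in $H_v$, then some $h$-set of $H_v$ contains a neighbor of $z$.

To see this, use Lemma 5(b) if all three vertices lie in one component of $H_v$, and Lemma 5(a) otherwise.

*Step 1: every support has degree $3$ and exactly one leaf.* A support $u$ with two leaves has $g(u)\ge3>{\rm iso}(u)$. Suppose $u$ has degree $2$, with leaf $\ell$ and other neighbor $z$. Then $g(\ell)={\rm iso}(\ell)=0$. Adding $u$ to a $z$-set of $H_\ell$ gives an ID-set of $H$ of size $i(H_\ell)$, contrary to (1).

*Step 2: $H$ has no leaf.* Suppose it has one. As $H$ is not a corona, some support $u$ has neighbors $\ell,z,z'$, where $\ell$ is a leaf and $z$ is not a support. An isolated vertex of $H-N[u]$ is either the leaf of $z'$ or a vertex $y$ with $N(y)=\{z,z'\}$. There is at most one such $y$.

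If both kinds exist, then $H=D$ when $\deg z=2$, and $g(z')=2>1={\rm iso}(z')$ when $\deg z=3$. Hence $g(u)={\rm iso}(u)=1$. So $z$ and $z'$ are nonadjacent and of degree $3$, and $i(H)=i(H_u)+2$.

If $z'$ is a support, let $h$ be its neighbor in $H_u$. Adding $z'$ and $\ell$ to the set given by (2) yields an ID-set of size $i(H_u)+1$, a contradiction.

If $y$ exists, then the neighbors $o,o'$ of $z,z'$ in $H_u$ are distinct and nonadjacent. An $o'$-set of $H_u$ containing $o$, together with $z'$ and $\ell$, would again be too small. The same holds with $o$ and $o'$ exchanged. By Lemma 5(a) and (c), we get $H_u=D$ with $\{o,o'\}$ an exceptional pair. But then $H=E$.

*Step 3: no two vertices of degree $2$ are adjacent.* The only cycle of slack $0$ is $C_4$. So if the assertion fails, some vertex $u$ of degree $2$ has a neighbor $z$ of degree $3$ and a neighbor $z'$ of degree $2$. If ${\rm iso}(u)>0$, then $g(z')=1>0={\rm iso}(z')$. Thus $g(u)={\rm iso}(u)=0$, and $z,z'$ are nonadjacent. Let $h$ be the neighbor of $z'$ in $H_u$. Adding $z'$ to the set given by (2) contradicts (1).

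*Step 4: the final contradiction.* Let $v$ have degree $3$. An isolated vertex $y$ of $H-N[v]$ has degree $2$ and lies on a $4$-cycle $vxyx'$, where $x,x'$ have degree $3$. By (1), it follows that no vertex has two neighbors of degree $2$. Moreover, if such a $y$ exists, then ${\rm iso}(x)=0$, because $x$ lies on no other $4$-cycle.

We can therefore choose $v$ of degree $3$ with a neighbor $u$ of degree $2$ and with ${\rm iso}(v)=0$. Then $g(v)=0$, and exactly five edges join $N(v)=\{u,x,x'\}$ to $H_v$.

Vertices of degree at most $2$ in $H$ have degree exactly $2$ and are pairwise at distance at least $3$. Inspecting $\mathcal L$ shows that each component of $H_v$ therefore receives at least three of the five edges. So $H_v$ is connected. Apply Lemma 5(b) with $Y=\{x,x'\}$ and with $h$ the neighbor of $u$ in $H_v$. Adding $u$ to the resulting set contradicts (1). ∎

## 6. Proof of the key result

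Lemma 4 shows that $G_{24}$ and the members of $\mathcal F$ have slack $0$. For the converse, let $G$ be a connected $\{1,3\}$-graph with $s(G)=0$ and $G\notin\mathcal F\cup\{G_{24}\}$, chosen with as few edges as possible. Lemma 2(b) and minimality give the following.

> (M) Let $G'$ be a $\{1,3\}$-graph with fewer edges than $G$ and with a leaf in every component. Then $s(G')\ge0$. If $s(G')=0$, then every component of $G'$ is in $\mathcal F$.

### 6.1 Part 1: Structural properties of $G$

A *theta* is a $4$-cycle $aba'b'$ together with a path $arr'a'$, where $r,r'$ are not on the cycle. In a member of $\mathcal F$, the region of every piece other than an L-piece contains a theta.

**Claim 1.** *$G$ contains no theta.*

**Proof.** Suppose it does. Let $o,o'$ be the third neighbors of $b,b'$, and let $G_1=G-\{b,b'\}$.

In each graph below, $a$ and $a'$ are leaves with adjacent supports. Hence every ID-set $S$ contains $a$ or $a'$. In particular $i(G)\le i(G_1)$, and so $s(G_1)\le s(G)$.

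Form $S^-$ from $S$ by deleting $S\cap\{a,a'\}$ and then adding one of $r,r'$ if it is undominated. An addition is needed only when both $a$ and $a'$ were deleted. So $|S^-|\le|S|-1$, and $S^-$ is independent and dominates every vertex except possibly $a$ and $a'$.

If $bb'\in E(G)$, then $G_1$ is a $\{1,3\}$-graph with $s(G_1)\le-1$, contrary to (M). Three cases remain.

*Case 1: $o=o'$.* By (M), the components of $G_1$ are in $\mathcal F$. Replacing the L-pieces $a,a',o$ by a K-piece shows that $G$ is an assembly in which every base contains an edge. Lemma 4(b) gives $G\in\mathcal F$.

*Case 2: $oo'\in E(G)$.* Let $G_2$ be obtained from $G$ by deleting the four edges of $aba'b'$. An $i$-set $S$ of $G_2$ contains $b$ or $b'$, so $S^-$ is an ID-set of $G$. Thus $s(G_2)\le0$. As in Case 1, now using a T-piece, we obtain $G\in\mathcal F$.

*Case 3: $o,o'$ are distinct and nonadjacent.* Let $S$ be an $i$-set of the $\{1,3\}$-graph $G_3=G_1+oo'$. If $S$ is not an ID-set of $G$, we may assume that $o\in S$ and that $o'$ is undominated in $G$. Then $S^-\cup\{b'\}$ is an ID-set of $G$. Hence $i(G)\le i(G_3)$, and so $s(G_3)\le-1$.

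By Lemma 2(b), some component $F$ of $G_3$ is $K_{3,3}$ or the prism. It contains the edge $oo'$, and $G_1$ is the disjoint union of $F-oo'$ and a connected $\{1,3\}$-graph $A$ containing $a,a'$. Now $K_{3,3}-e$ has slack $2$. The prism minus $p_2p_3$ has the ID-set $\{q_0,p_2,p_3\}$, and so has positive slack. Since $s(G_1)\le0$, we get $F-oo'\cong P$ and $A\in\mathcal F$. Thus $G$ is an assembly with a P-piece on $\{r,r'\}$, and Lemma 4(b) gives $G\in\mathcal F$.

Each case is a contradiction. ∎

**Claim 2.** (a) *$G$ contains no $K_{3,3}-e$, and its units are pairwise disjoint.*

(b) *No port is adjacent to a leaf or to another port of its unit. The edges between units form a forest on the set of units. There is no closed chain.*

**Proof.** (a) Suppose $F\cong K_{3,3}-e$ is a subgraph, with vertices $p,p'$ of degree $2$ in $F$. Their third neighbors $o,o'$ lie outside $F$, and are distinct by Claim 1. Let $G'$ be obtained by replacing $F$ with a new vertex adjacent to $o$, $o'$ and a new leaf. This lowers $3n-m$ by $5$.

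An $i$-set of $G'$ contains exactly one new vertex. If it avoids $o$ and $o'$, replace that vertex by $p,p'$. If it contains $o$, say, replace that vertex by the two neighbors of $p'$ in $F$. Thus $i(G)\le i(G')+1$ and $s(G')\le-1$, contrary to (M). Finally, two distinct units that meet in a subcubic graph yield a $K_{3,3}-e$.

(b) A closed chain with one unit contains a theta. In each other configuration to be excluded, delete the centers of the units involved. This gives a $\{1,3\}$-graph $G'$ with the same value of $3n-m$. It has a component $K_2$, so $s(G')\ge1$.

An $i$-set of $G'$ is an ID-set of $G$ provided that it contains a port of each unit involved. We may choose either vertex of each $K_2$-component. For a port adjacent to a leaf or to a port of its own unit, and for a cycle of units, this supplies a port of every unit. For a closed chain of $k$ units, the set already contains the port adjacent to $r$ or the one adjacent to $r'$. The $k-1$ components $K_2$ supply the other units. Thus $s(G)\ge s(G')\ge1$, a contradiction. ∎

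Every unit therefore has three distinct, pairwise nonadjacent outer neighbors, all of degree $3$.

**Claim 3.** *Let $I$ be a nonempty independent set of $G$.*

(a) *$g(I)\le\beta(G-N[I])$.*

(b) *Let $B$ be a bad component of $G-N[I]$ with $k\ge1$ units. Then $k+3$ edges join $B$ to $N(I)$, and no neighbor of the root in $N(I)$ is an outer neighbor of a unit of $B$.*

(c) *If this $B$ has at most three neighbors in $N(I)$, then $k\in\{2,3\}$, the root has degree $k$ in $B$, and two units of $B$ have two common outer neighbors.*

**Proof.** Part (a) follows from Lemmas 1 and 2(a). Part (b) holds because all vertices of $B$ have degree $3$ in $G$, and $G$ has no closed chain.

For (c), each branch at the root contains a unit with two outer neighbors in $N(I)$. Also, each vertex of $N(I)$ sends at most two edges to $B$. If the root has degree $1$ in $B$, then (b) gives four neighbors. If it has degree $2$, the units send $k+2$ edges to only two vertices. So $k=2$, and both units have these two outer neighbors. If it has degree $3$, then $k+3\le6$ gives $k=3$. Two of the units then share the root and an outer neighbor in $N(I)$. ∎

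### 6.2 Part 2: The graph $G$ has no leaf

**Claim 4.** *Every support has exactly one leaf and is adjacent to another support.*

**Proof.** Note that $G\ne K_2$. If $u$ has two leaves, then $g(\{u\})\ge3$, while at most two edges leave $N[u]$. If $u$ has one leaf and no adjacent support, then $g(\{u\})\ge1$. A bad component of $G-N[u]$ would have at most two neighbors, receive at most four edges, and not be a leaf of $G$. Both situations contradict Claim 3. ∎

For adjacent supports $u,u'$, we write $\ell,\ell'$ for their leaves and $z,z'$ for their remaining neighbors.

**Claim 5.** *For any such pair, $z=z'$ or $zz'\in E(G)$.*

**Proof.** Suppose not. As in [2, 4], let $G'=G-\{u,u',\ell,\ell'\}+zz'$. An ID-set of $G'$ extends to $G$ by adding $\{u',\ell\}$ if it contains $z$, by adding $\{u,\ell'\}$ if it contains $z'$, and by adding $\{\ell,\ell'\}$ otherwise. Since $3n-m$ drops by $8$, we have $s(G')\le0$ and $s(G')\equiv0\pmod4$. So $G'$ is neither $K_{3,3}$ nor the prism.

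Therefore $s(G')=0$, $i(G)=i(G')+2$ and $G'\in\mathcal F\cup\{G_{24}\}$. Moreover, $G'$ has no $z$-set, since adding $u,\ell'$ to one would give a smaller ID-set of $G$. Likewise it has no $z'$-set.

Suppose $G'=G_{24}$. If $z$ is the port adjacent to $c_0$, then $c_1$ and the seven ports not adjacent to $c_0$ or $c_1$ form a $z$-set. By symmetry, neither $z$ nor $z'$ is a port, and we may take $z=c_0$ and $z'=c_1$. Then $G$ is an assembly, and Lemma 4(a) applied to $\{u,c_2,c_4,c_7\}$ gives $s(G)>0$.

Hence $G'\in\mathcal F$. If $G'$ is a corona, then so is $G$. Otherwise, since every theta of $G'$ contains $zz'$, exactly one piece is not an L-piece. Take a theta in its region, with $rr'\in E(R)$.

If $zz'=rr'$, the piece is not a T-piece, because a T-piece has a second theta avoiding $rr'$. Thus $G$ is an assembly with exactly one base, and this base is independent by Claim 1. Lemmas 3 and 4(a) give $s(G)>0$.

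Otherwise we may assume that $z=a$. Let $r''\neq r'$ be the other neighbor of $r$ in $R$. Take $r''$ and $a'$, together with:

- for a K-piece, the third port, unless it is adjacent to $r''$;
- for a T-piece, a vertex of the other base, unless that base contains $r''$;
- for a P-piece, an $i$-set of $P$.

Adding all undominated leaves gives an ID-set of $G'-a$. It is one below quota in this region and meets the quota in all others. So it is a $z$-set, a contradiction. ∎

**Claim 6.** *$G$ is cubic.*

**Proof.** Otherwise take adjacent supports $u,u'$. Since $G$ is not a corona, we may assume that $z'$ is not a support.

If $z=z'$, let $I=\{u,\ell'\}$. If $z\ne z'$ and $z$ is a support, let $I=\{z,u',\ell\}$. In both cases $g(I)=1$. Only one edge leaves $N[I]$, and it does not end at a leaf. This contradicts Claim 3.

So every support lies in a *frame*: a $4$-cycle $uu'z'z$, with leaves $\ell,\ell'$ at $u,u'$, in which $z,z'$ are not supports. Fix a frame, and let $o,o'$ be the third neighbors of $z,z'$.

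If $o$ is a support, its frame shares the edge $zz'$ with ours. Then $G$ has $10$ vertices and $11$ edges, so $s(G)$ is odd.

Suppose $o$ lies in a frame but is not a support. That frame is disjoint from ours. Let $I$ consist of $u',\ell,o$, the support opposite $o$ in its frame, and the leaf of the other support there. Then $g(I)\ge1$, and at most two edges leave $N[I]$, neither ending at a leaf. This contradicts Claim 3.

Hence neither $o$ nor, by symmetry, $o'$ lies in a frame. So $W=N(o)\setminus\{z\}$ contains no leaf and no support. The set $I=\{u',\ell,o\}$ has $g(I)\ge1$, so $G-N[I]$ has a bad component $B$. Its neighbors lie in $W\cup\{z'\}$, and it receives at most five edges.

If $B$ is a single vertex, then it is $o'$, it is adjacent to both vertices of $W$, and $G$ contains a theta. So, by Claim 3(c), $B$ has root $o'$ and two units, each having both vertices of $W$ as outer neighbors. By symmetry, both vertices of $N(o')\setminus\{z'\}$ are outer neighbors of two units. But these vertices are ports, and a port is an outer neighbor of at most one unit. ∎

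### 6.3 Part 3: The graph $G$ contains no $K_{2,3}$

Let $q(I)$ be the number of edges leaving $N[I]$. Since $G$ is cubic, each bad component receives at least three of these edges. Thus
$$g(I)=e(N(I))-|I|\le\beta(G-N[I])\le q(I)/3. \tag{3}$$
In particular, $G$ contains no $K_4-e$: a vertex $v$ of degree $3$ in such a subgraph would have $g(\{v\})\ge1$ and $q(\{v\})\le2$.

For a unit $U$, denote the ports by $v_1,v_2,v_3$ and the corresponding outer neighbors by $u_1,u_2,u_3$. Put $W_j=N(u_j)\setminus\{v_j\}$. Primes refer to a second unit $U'$. For $\{i,j,k\}=\{1,2,3\}$, put
$$I_k=\{v_k,u_i,u_j\},\qquad Z_k=\{u_k\}\cup W_i\cup W_j.$$
Then $g(I_k)=1+e(Z_k)$ and $q(I_k)=3|Z_k|-5-2e(Z_k)$. So (3) gives the following.

**Claim 7.** *We have $e(Z_k)\le1$. If $W_i\cap W_j\ne\emptyset$, then $e(Z_k)=0$.*

**Claim 8.** *No two units are adjacent or have a common outer neighbor.*

**Proof.** We proceed in four steps.

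(i) *Adjacent units have no common outer neighbor.* If $v_3v_3'$ is an edge and $u_1=u_1'$, then $v_1'\in W_1$ is adjacent to both vertices of $W_3$. This contradicts Claim 7.

(ii) *No two units have two common outer neighbors.* If $u_1=u_1'$ and $u_2=u_2'$, then $I=\{u_1,u_2,v_3,v_3'\}$ is independent by (i). It has $g(I)\ge4$ and $q(I)\le8$, contrary to (3). By Claim 3(c), a bad component with at most three neighbors is now a single vertex.

(iii) *No two units are adjacent.* Otherwise, by Claim 2, some unit $U'$ is adjacent to exactly one unit $U$, through a single edge $v_3'v_3$. The set $I=\{v_3',v_1,u_2\}$ has $g(I)\ge1$.

By (i) and the absence of closed chains, $v_1'$ and $v_2'$ are leaves of $G-N[I]$. Their supports are not ports, so their components are not bad. A bad component therefore has all its neighbors in $\{u_1\}\cup W_2$. By (ii) it is a vertex of $W_1$ adjacent to both vertices of $W_2$, contrary to Claim 7.

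(iv) Suppose that $u_3=u_3'$, and let $w$ be the third neighbor of this vertex. For $i,j\in\{1,2\}$, the set $I=\{u_3,v_i,v_j'\}$ has $g(I)\ge1$. By (ii) and Claim 1, the ports $v_{3-i}$ and $v'_{3-j}$ are leaves of $G-N[I]$. By (iii), their components are not bad. So some vertex has neighborhood $\{w,u_i,u_j'\}$. The four choices of $i,j$ give four distinct neighbors of $w$, which is impossible. ∎

By Claims 3 and 8, every bad component is now a single vertex or a copy of $B_1$. A copy of $B_1$ has exactly four neighbors and one edge to each. None of these four neighbors lies in a unit.

A *domino* consists of paths $p_1p_2p_3$ and $q_1q_2q_3$ and the three edges $p_jq_j$.

**Claim 9.** *$G$ contains no domino.*

**Proof.** Suppose it does. The domino is induced by Claims 1 and 2. Let $p_0,q_0,p_4,q_4$ be the third neighbors of $p_1,q_1,p_3,q_3$, respectively. Claim 1 gives $p_0\ne q_4$ and $q_0\ne p_4$.

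Let $I=\{p_1,q_3\}$ and $I'=\{q_1,p_3\}$. The set $N(I)$ spans three edges of the domino. A fourth edge would give $g(I)\ge2$ and $q(I)\le4$. Hence $p_0,q_0,p_4,q_4$ are distinct.

Both $G-N[I]$ and $G-N[I']$ have a bad component. Its neighbors lie in $\{q_1,p_3,p_0,q_4\}$ in the first case, and in $\{p_1,q_3,q_0,p_4\}$ in the second. If the second is a single vertex, then it is $p_0$ or $q_4$, and it is adjacent to both $q_0$ and $p_4$.

Suppose the first is a copy of $B_1$. It contains $q_0$ and $p_4$, one of which is a port, so the second is not a copy of $B_1$. Nor is the second a single vertex, because $p_0$ and $q_4$ each have just one neighbor in the first. By symmetry, both components are single vertices.

We may therefore assume that $q_0$ is adjacent to $p_0$ and $q_4$, and that $p_4$ is adjacent to $q_4$ or $p_0$. As $G$ is not the prism, the ten vertices $p_j,q_j$ induce the prism minus $p_0p_4$ or the prism minus $p_4q_4$.

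In the first case, $\{p_0,p_4,q_2\}$ has $g\ge4$ and $q\le4$, contrary to (3).

In the second case, let $o,o'$ be the third neighbors of $p_4,q_4$, and let $N(o)=\{p_4,a,a'\}$. The set $\{o,q_0,q_3,p_2\}$ has gain at least $1$. The resulting bad component has its neighbors in $\{q_4,a,a'\}$, so it is $o'$, and $o'$ is adjacent to $a$ and $a'$. Deleting the ten vertices and $o,o'$ leaves a $\{1,3\}$-graph $G'$ whose only leaves are $a,a'$. This lowers $3n-m$ by $16$.

An $i$-set of $G'$ extends to $G$ by an $i$-set of the deleted copy of $P$; choose one containing $p_4,q_4$ if neither $a$ nor $a'$ is used. So $s(G')\le0$. By (M) and Claim 1, every component of $G'$ is a corona. This is impossible with only two leaves. ∎

**Claim 10.** *For any unit $U$, an isolated vertex of $G-N[I_1]$ is adjacent to $u_1$, to a vertex of $W_2$ and to a vertex of $W_3$.*

**Proof.** Otherwise we may assume that such a vertex $y$ is adjacent to both vertices of $W_2=\{w,w'\}$. By Claim 7, its third neighbor is not $u_1$, so it is some $w_3\in W_3$.

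The set $I=\{v_2,y,u_3\}$ has $g(I)\ge1$. The component of the leaf $v_1$ in $G-N[I]$ is not bad. So some bad component $B$ has all its neighbors in $W_2\cup W_3$. No vertex of $B$ is adjacent to both $w$ and $w'$, since with $u_2$ and $y$ it would give a unit adjacent to $U$.

If $B$ is a single vertex $y'$, we may assume it is adjacent to $w$ and $w_3$. Then $u_2wyw'$ and $ywy'w_3$ form a domino.

So $B\cong B_1$, with root $r$ and unit $U'$, and its neighbors are the four vertices of $W_2\cup W_3$. We may assume that $w'$ is an outer neighbor of $U'$. Label $U'$ so that $u_2'=w'$ and $u_3'=r$. Then $Z_1'$ contains $w,u_2,y$ and so spans two edges, contrary to Claim 7. ∎

**Claim 11.** *$G$ contains no unit.*

**Proof.** Suppose $U$ is a unit. By (3), $G-N[I_1]$ has a bad component. By Claims 8 and 10, each such component is of one of three types:

- (A) a vertex adjacent to $u_1$, to $W_2$ and to $W_3$;
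- (B) a copy of $B_1$ whose root is adjacent to $u_1$ and to $W_2\cup W_3$;
- (C) a copy of $B_1$ whose neighbors are the four vertices of $W_2\cup W_3$.

Type (A) gives an edge in both $Z_2$ and $Z_3$, and type (B) gives an edge in one of them. In type (C), let $r$ be the root and $U'$ the unit. We may assume that $W_2=\{w,w'\}$, where $w'$ is an outer neighbor of $U'$. With $u_2'=w'$ and $u_3'=r$, the set $Z_1'$ contains the edge $u_2w$.

So we can choose $U$ and its labeling with $e(Z_1)=1$. Then $W_2\cap W_3=\emptyset$, $g(I_1)=2$ and $q(I_1)=8$. Hence $G-N[I_1]$ has two bad components.

Suppose one of them is a vertex $y$ of type (A). By Claim 7, the other one, $B$, has type (C). As $Z_3$ contains the edge from $y$ to $W_2$, we have $g(I_3)=2$ and $q(I_3)\le8$. Also $W_1\cap W_3=\emptyset$, since otherwise $Z_3$ would contain a second edge, at $u_3$.

Thus $V(B)\cup W_3$ lies in one component of $G-N[I_3]$, and this component is too large to be bad. It receives at least five edges: two from $u_3$, one from $y$ and two from $W_2$. At most three edges remain for two bad components, a contradiction.

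So both bad components are copies of $B_1$. They receive all eight edges, and $n(G)=24$. By Claim 8, each vertex of $W_2\cup W_3$ is an outer neighbor of exactly one of their two units.

Suppose $u_1$ is adjacent to a vertex $w$ of $W_2\cup W_3$, say $w\in W_2$. Then $Z_2$ contains the edge $u_2w$, and $e(Z_3)=0$ by Claim 7. The other vertex of $W_1$ is a root, and it is adjacent to $W_2$ or $W_3$. This gives an edge in $Z_3$ or a second edge in $Z_2$, a contradiction.

Hence $u_1$ is adjacent to both roots. By Claim 7, one root is adjacent to $W_2$ and the other to $W_3$. The two remaining vertices of $W_2\cup W_3$ are adjacent to each other. Therefore $G$ is an assembly of three K-pieces on a $9$-cycle, and the base $\{u_1,u_2,u_3\}$ consists of every third vertex.

The successors of these three vertices form a maximal independent set of the cycle that misses this base. By Lemma 4(a), they form a base themselves. So $G=G_{24}$, a contradiction. ∎

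### 6.4 Part 4: The graph $G$ is cubic and $K_{2,3}$-free

From now on, every bad component is a single vertex.

**Claim 12.** *$G$ has separated $4$-cycles.*

**Proof.** We have excluded $K_4-e$, units, thetas and dominoes. It remains to exclude a $4$-cycle $pqq'p'$ with an outside vertex $t$ adjacent to $p$ and $q$.

Let $o,o'$ be the third neighbors of $q',p'$, and let $W=N(o)\setminus\{q'\}$. The set $I=\{p,o\}$ has $g(I)\ge1$. So some vertex $y\notin N[I]$ has all three neighbors in $\{t,p'\}\cup W$.

If $y$ is adjacent to both $t$ and $p'$, there is a domino. If $N(y)=W\cup\{p'\}$, there is a theta. So $y$ is the third neighbor of $t$, with $N(y)=W\cup\{t\}$ and $p'\notin W$. In particular, $o\ne o'$. By symmetry, $N(o')\setminus\{p'\}=N(y)\setminus\{t\}=W$. Then $W\cup\{o,o',y\}$ spans a unit, a contradiction. ∎

By Theorem 2, $G$ has a $4$-cycle $v_1v_2v_3v_4$. Let $u_j$ now denote the third neighbor of $v_j$. The vertices $u_j$ are distinct and pairwise nonadjacent. Write $N(u_3)=\{v_3,w,w'\}$ and $I=\{v_1,u_3\}$, so that $g(I)\ge0$.

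**Claim 13.** *We may assume that $G-N[I]$ has no isolated vertex.*

**Proof.** An isolated vertex $y$ has its neighbors in $\{u_1,v_2,v_4,w,w'\}$. If $y=u_2$ or $y=u_4$, then $y$ is adjacent to $w$ and $w'$, and $G$ contains a theta. So $N(y)=\{u_1,w,w'\}$, and $u_3wyw'$ is a $4$-cycle.

Suppose the set $\{v_3,u_1\}$ also leaves an isolated vertex. Then $u_1$ lies on a $4$-cycle through both of its neighbors other than $v_1$, and hence through $y$. Since $4$-cycles are disjoint, $u_1\in\{w,w'\}$. This is impossible, because $u_1$ and $u_3$ are nonadjacent. ∎

By Lemmas 1 and 2, the graph $H=G-N[I]$ now has $g(I)=0$, $q(I)=8$, and slack $0$ in every component. By Proposition 1, its components lie in $\mathcal L$. The value of $3n-2m$ is $4$ for $C_4$, $6$ for $D$, $7$ for $E$, and $2k$ for the corona of $C_k$. These values sum to $8$ over the components. Hence $H$ consists of two $4$-cycles, or is the corona of $C_4$.

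In both cases $n(G)=16$, and so $i(G)=6$. We finish by finding an ID-set with at most five vertices.

*Case 1: $H$ consists of two $4$-cycles.* Each of $u_1,w,w'$ has exactly one neighbor on each cycle, and $u_2,u_4$ lie on different cycles. Let $c,c'$ be the neighbors of $u_1$ in $H$, and let $d,d'$ be the vertices opposite them.

The independent set $\{v_3,u_1,d,d'\}$ dominates every vertex except possibly $w$ and $w'$. If it dominates one of these, then it extends to an ID-set of size at most five. Otherwise $\{d,d'\}=\{u_2,u_4\}$, and $\{v_2,v_4,u_3,c,c'\}$ is an ID-set.

*Case 2: $H$ is the corona of $C_4$.* Its leaves are $u_2$, $u_4$ and two neighbors $\ell,\ell'$ of $u_1$. Each leaf is adjacent to exactly one of $w,w'$. Let $c,c'$ be the supports of $\ell,\ell'$.

If $cc'\in E(G)$, then Claim 12 shows that $\ell$ and $\ell'$ have no common neighbor in $\{w,w'\}$. Hence neither do $u_2$ and $u_4$, and $\{v_3,u_1,u_2,u_4,c\}$ is an ID-set.

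If $cc'\notin E(G)$, there are two possibilities up to symmetry.

- If $w$ is adjacent to $u_2$ and $u_4$, then $\{w,c,\ell',v_2,v_4\}$ is an ID-set.
- If $w$ is adjacent to $u_2$ and $\ell$, then $\{u_2,v_4,w',\ell,c'\}$ is an ID-set.

Thus $i(G)\le5$, a contradiction. This proves Theorem 4, and with it Theorem 3. ∎
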